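\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\z}{\mathfrak z}
\newcommand{\ep}{\operatorname{ep}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title{Probabilistically Engel finite and profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an element $g$ of a profinite group $G$, let $\ep(g)$ be the probability that a random $x\in G$ satisfies $[x,g,\dots,g]=1$ for some number of repetitions of $g$. We prove that a finitely generated profinite group is finite-by-nilpotent if and only if $\ep(g)>0$ for almost all $g$. A profinite group satisfying the $n$-Engel identity with positive probability is shown to be virtually a direct product of a nilpotent group of $n$-bounded class and finitely many pro-$p$ groups. If it is a pro-$p$ group with $p\geq n$, then it has an open subgroup satisfying an Engel identity. We also prove Shalev's conjecture on probabilistic identities of pro-$p$ groups for every word $w$ outside the second derived subgroup of a free group and every prime $p$ that is large in terms of $w$.
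\end{abstract}
\maketitle

\section{Introduction}

The Engel words are defined by $e_0(x,g)=x$ and $e_{n+1}(x,g)=[e_n(x,g),g]$. We call $(x,g)$ an \emph{$n$-Engel pair} if $e_n(x,g)=1$, and an \emph{Engel pair} if this holds for some $n$. By the theorem of Wilson and Zelmanov \cite{WZ}, a profinite group in which all pairs are Engel is locally nilpotent. Khukhro and Shumyatsky \cite{KS} considered the subgroups $E_n(g)=\langle e_n(x,g)\mid x\in G\rangle$. They proved that a profinite group is finite-by-(locally nilpotent) if for each $g$ one of these subgroups is finite.

Both hypotheses involve all $x$ and all $g$. Here we only require information on sets of positive measure. Let $\mu$ be the normalized Haar measure, and put
$$
\ep(g)=\mu\{x\in G\mid (x,g)\text{ is an Engel pair}\}.
$$

\begin{theorem}\label{t-ae}
The following conditions on a finitely generated profinite group $G$ are equivalent:
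\begin{enumerate}
\item[(a)] $G$ has a finite normal subgroup with nilpotent quotient;
\item[(b)] $\ep(g)>0$ for every $g\in G$;
\item[(c)] $\ep(g)>0$ for almost every $g\in G$.
\end{enumerate}
\end{theorem}

If $E_n(g)$ is finite, then $e_n(x,g)=1$ for all $x$ in any open normal subgroup that meets $E_n(g)$ trivially. So Theorem~\ref{t-ae} contains the finitely generated case of the theorem in \cite{KS}. It also gives the following form of the Wilson--Zelmanov theorem.

\begin{corollary}\label{c-ae}
A finitely generated profinite group in which almost all pairs are Engel is nilpotent.
\end{corollary}

Next we assume only that the set of all Engel pairs has positive measure. For a word $w$ in $r$ variables and $h\in G$, let $P_w(G,h)$ be the measure of the fibre $w^{-1}(h)\subseteq G^r$. A nontrivial word is a \emph{probabilistic identity} of $G$ if $P_w(G,1)>0$. Shalev \cite{Sh00} conjectured that a finitely generated pro-$p$ group with a probabilistic identity satisfies an identity. Larsen and Shalev \cite{LS16} raised the same problem for residually finite groups. Kionke, Otmen, Toti, Vannacci and Weigel \cite{KOTVW} proved the conjecture for $p$-adic analytic groups. The next two theorems need no hypothesis on the rank or on the number of generators.

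\begin{theorem}\label{t-engel}
Let $G$ be a profinite group and $n$ a positive integer.
\begin{enumerate}
\item[(a)] If $P_{e_n}(G,1)>0$, then $G$ has an open normal subgroup $A\times B$, where $A$ is nilpotent of $n$-bounded class and $B$ is a direct product of pro-$p$ groups for finitely many primes $p$.
\item[(b)] If $G$ is a pro-$p$ group with $p\geq n$ and $P_{e_n}(G,h)>0$ for some $h$, then $G$ has an open normal subgroup satisfying an Engel identity.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t-word}
Let $w$ be an element of a free group that does not belong to the second derived subgroup. There is a number $m=m(w)$ with the following property. If $p>m$ and $G$ is a pro-$p$ group with $P_w(G,h)>0$ for some $h$, then $G$ has an open normal subgroup that is nilpotent of class at most $m$.
\end{theorem}

Thus Shalev's conjecture holds for these words and primes. Both restrictions in Theorem~\ref{t-word} are needed for its conclusion. Every word in the second derived subgroup is an identity of the pro-$p$ wreath product $C_p\wr\Z_p$. If $D$ is the infinite dihedral pro-$2$ group, then at least half of the elements of $\F_2[[D]]\rtimes D$ satisfy $x^4=1$. Neither group is virtually nilpotent.

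De las Heras, Toti and Vannacci \cite{HTV} proved that $P_{e_n}(G,h)=0$ if all the groups $C_p\wr C_{p^k}$ are quotients of $G$, and they asked whether it is enough for them to be sections. A group with an open subgroup satisfying an Engel identity cannot involve all these groups. Hence Theorem~\ref{t-engel}(b) answers their question affirmatively for pro-$p$ groups with $p\geq n$.

Our results fall short of the full conjecture, even for Engel words. We do not settle the case $p<n$ of Theorem~\ref{t-engel}(b), and we do not determine the structure of $B$ in general. For small primes one must control a group by means of a single coset consisting of elements of bounded order. A difficulty of this kind also arises in the recent work of Peng and Yang \cite{PY} on periodic profinite groups. Theorem~\ref{t-ae} has no restriction on primes.

For the commutator word, the prototypes of our results are Shalev's lemma on profinite $FC$-groups \cite[Lemma~2.6]{Sh94} and the theorem of L\'evai and Pyber \cite{LP} on groups with many commuting pairs. For genuine identities, results like Theorem~\ref{t-word} are due to Burns and Medvedev \cite{BM}. The passage from an identity on cosets to a Lie identity comes from \cite[Theorem~1]{WZ}; we show that cosets of high density are enough. The idea of removing the action of a $p$-group of operators by a filtration goes back to Khukhro \cite{Kh}. The proofs rely on the theorems of Kostrikin and Zelmanov quoted below. Theorems~\ref{t-ae} and \ref{t-engel}(a) also use the classification of finite simple groups, through \cite{LS18}.
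\medskip

The combinatorial and Lie-theoretic arguments are in \S\,\ref{s-f}, and the theorems are proved in \S\,\ref{s-pf}.

Subgroups of profinite groups are closed, and generation is topological. Commutators are left-normed, $[x,y]=x^{-1}y^{-1}xy$, and operators act on the right. The \emph{density} of a set $X$ in a coset $C$ of an open subgroup is $\mu(X\cap C)/\mu(C)$. A quantity is called ``$n$-bounded'' if it has an upper bound depending on $n$ alone.

\section{Finite groups and associated Lie algebras}\label{s-f}

We shall use the following facts about density without comment. Let $X\subseteq G^r$ have positive measure, and let $\delta>0$. By the regularity of Haar measure, any open subgroup of $G$ contains an open normal subgroup $N$ of $G$ such that $X$ has density greater than $1-\delta$ in some coset $C$ of $N^r$. If this density exceeds $1-1/s$ and $y_1,\dots,y_s\in N^r$, then there is $c\in C$ such that all the $cy_i$ belong to $X$. The density of the set of solutions of an equation does not decrease when we pass to a quotient.

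If $u,v$ belong to an abelian normal subgroup, then
$$
e_n(xu,gv)=e_n(x,g)\,u^{\partial_1(x,g)}v^{\partial_2(x,g)},
$$
where $\partial_1,\partial_2$ are elements of the integral group ring of the free group of rank $2$. To compute them, put $c_i=e_i(x,g)$ and iterate the equality $[cu,gv]=[c,g]\,u^{g-[c,g]}v^{1-c^g}$. This gives
\begin{equation}\label{e-fox}
\partial_1=\prod_{j=1}^n(g-c_j),\qquad
\partial_2=\sum_{i=0}^{n-1}(1-c_i^g)\prod_{j=i+2}^{n}(g-c_j),
\end{equation}
where the factors are taken in increasing order of $j$.

\begin{lemma}\label{l-aff}
Let $x,g$ be invertible linear transformations of a finite-dimensional vector space $V$. If $e_n(x,g)=1$ and $\partial_1(x,g)=\partial_2(x,g)=0$, then $g$ is unipotent.
\end{lemma}

\begin{proof}
For an invertible affine transformation $f$ of $V$ with linear part $\bar f$, let $V_0(f)$ be the generalized kernel of $\bar f-1$. Then $f$ has exactly one fixed point on $V/V_0(f)$. We regard this point as an affine subspace $M(f)\subseteq V$. Note that $M(f^c)=M(f)c$ for any invertible affine transformation $c$.

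For $u,v\in V$ let $\tilde x\colon a\mapsto ax+u$ and $\tilde g\colon a\mapsto ag+v$. By hypothesis, $e_n(\tilde x,\tilde g)=1$ for all $u,v$. Put
$$
c_i=e_i(\tilde x,\tilde g),\qquad h_i=\tilde g^{\,c_i},\qquad M=M(\tilde g),\qquad V_0=V_0(\tilde g).
$$
The subspace $V_0$ and the linear parts of $c_i$ and $h_i$ do not depend on $u,v$. We prove by downward induction on $i$ that $Mc_i=M$ for all $u,v$. This is obvious for $i=n$.

Suppose that $Mc_{i+1}=M$ for all $u,v$. Since $c_{i+1}=h_i^{-1}\tilde g$, the map $h_i$ also stabilizes $M$. Thus $\bar h_i$ preserves $V_0$, and $h_i$ has a fixed point on $V/V_0$. Therefore the translation part of $h_i$ belongs to $V_0+V(\bar h_i-1)$. But this translation part is congruent to $v\bar c_i$ modulo $V(\bar h_i-1)$, and $v$ is arbitrary. Hence $\bar h_i-1$ is surjective, and so bijective, on $V/V_0$. It follows that $V_0(h_i)\subseteq V_0$. Equality holds because $\bar h_i$ is conjugate to $g$. By the uniqueness of the fixed point, $M=M(h_i)=Mc_i$.

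For $i=0$ we obtain $Mx+u=M$ for all $u$, while $M$ does not depend on $u$. Hence $V_0=V$.
\end{proof}

\begin{lemma}\label{l-uni}
Let $B\leq A$ be normal subgroups of a finite group $G$ such that $A/B$ is an elementary abelian $p$-group. If the $n$-Engel pairs have density greater than $1/2$ in $xA\times gA$, then $g$ induces a $p$-element on $A/B$.
\end{lemma}

\begin{proof}
We can assume that $B=1$. Then $e_n(x,g)\in A$, and $(u,v)\mapsto e_n(xu,gv)$ is an affine map $A^2\to A$. It is trivial at more than half of the points, and therefore at all points. Now Lemma~\ref{l-aff} applies.
\end{proof}

\begin{lemma}\label{l-nil}
For all positive integers $n,s$ there is $\delta>0$ with the following property. Let $N$ be a normal subgroup of a finite group $G$, and suppose that the non-abelian composition factors of $N$ have order at most $s$. If the $n$-Engel pairs have density greater than $1-\delta$ in $bN\times aN$, then $N$ is nilpotent.
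\end{lemma}

\begin{proof}
Let $\ell$ be the length of $e_n$, and put $\delta=\min\{s^{-\ell},1/8\}$. We use induction on $|N|$.

First suppose that $G$ has a non-abelian chief factor inside $N$. Passing to a quotient, we can assume that it is a minimal normal subgroup $V=S^k$, where $S$ is simple. In some coset $xV\times gV$ the density exceeds $1-s^{-\ell}$. Each coordinate of $e_n(xu,gv)\in V$ depends on at most $\ell$ coordinates of $(u,v)$. So if it is nontrivial at one point, then it is nontrivial with probability at least $s^{-\ell}$. Hence all pairs in $xV\times gV$ are $n$-Engel.

By Burnside's theorem, $|S|$ has a prime divisor $q\geq5$. Let $Q$ be a Sylow $q$-subgroup of $V$. By the Frattini argument we can take $x,g\in N_G(Q)$. The non-abelian composition factors of the proper subgroup $N_V(Q)$ are sections of $S$. By induction applied in $N_G(Q)$, the group $N_V(Q)$ is nilpotent. Thus $N_V(Q)/C_V(Q)$ is a $q$-group. For $q\geq 5$ this implies that $V$ has a nontrivial $q$-quotient, by Thompson's theorem \cite[Theorem~X.8.13]{HB}. This contradiction shows that $N$ is soluble.

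Suppose that $N$ is not nilpotent. Then it acts nontrivially on some chief factor $V$ of $G$ inside $N$; let $V$ be a $q$-group. Put $C=C_N(V)$. By induction $N/C$ is nilpotent. It is a $q'$-group, since $V$ is an irreducible $G$-module. Choose a chief factor $W=N/K$ of $G$ with $K\geq C$. Then $W$ is an $r$-group for a prime $r\neq q$.

We apply Lemma~\ref{l-uni} to both factors. For each of them, the cosets in which the density is at most $1/2$ cover less than a quarter of $bN\times aN$. Hence more than half of the elements of $aN$ induce both a $q$-element on $V$ and an $r$-element on $W$. Choose two such elements $g$ and $gy$ with $y\in N\setminus K$. Choose a power $d$ of $q$ such that $g^d$ and $(gy)^d$ belong to $C_G(V)$.

Since $[N,C_G(V)]\leq C\leq K$, the element $g^d$ centralizes $W$. As $g$ induces an $r$-element on $W$, it centralizes $W$ too. Therefore $(gy)^d\equiv g^dy^d\pmod K$, so that $y^d\in KC_G(V)\cap N=K$. But $yK$ has order $r$, a contradiction.
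\end{proof}

We now turn to Lie algebras. Let $P$ be a normal pro-$p$ subgroup of a finite or profinite group $G$. A \emph{filtration} of $P$ is a chain $P=P_1\geq P_2\geq\cdots$ of normal subgroups of $G$ such that $[P_i,P_j]\leq P_{i+j}$. It defines a graded Lie algebra over $\F_p$,
$$
L=\bigoplus_iL_i,\qquad L_i=P_i/P_i^pP_{i+1}.
$$
The group $G$ acts on $L$, and $P$ acts trivially. The \emph{linearized $k$-Engel identity} is
$$
\sum_{\sigma\in S_k}[\xi,\eta_{\sigma(1)},\dots,\eta_{\sigma(k)}]=0.
$$
If $k\leq p$, then it implies the $k$-Engel identity. For $k<p$, put all the $\eta_i$ equal. For $k=p$, put $\eta_1=\zeta$ and $\eta_2=\dots=\eta_p=\eta$. The identity then says that $\zeta(\ad\eta)^{p-1}$ is central.

We need three theorems on Lie algebras over $\F_p$.

\begin{enumerate}
\item[(L1)] (Kostrikin \cite{Ko}.) If $k\leq p$, then a $d$-generator $k$-Engel Lie algebra is nilpotent of class bounded in terms of $d,k,p$.
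\item[(L2)] (Zelmanov \cite{Z88}.) If $p$ is sufficiently large in terms of $k$, then a $k$-Engel Lie algebra is nilpotent of $k$-bounded class.
\item[(L3)] (Zelmanov \cite[Theorem~1.1]{Z17}.) A finitely generated Lie algebra is nilpotent if it satisfies a polynomial identity and all commutators in its generators are ad-nilpotent.
\end{enumerate}

Let $W(t,z,y)$ be a group word, where $t=(t_1,\dots,t_r)$. Modulo the derived subgroup of the normal closure of $y$ we have
$$
W(t,z,1)^{-1}W(t,z,y)\equiv y^{\rho},
$$
where $\rho$ belongs to the integral group ring of the free group on $t,z$. Put $Z=z-1$, and let $\z$ be the ideal generated by $Z$. For elements $y_1,\dots,y_m$ and $S\subseteq\{1,\dots,m\}$, let $z_S$ be the product of the $y_i$ with $i\in S$, in increasing order of indices.

\begin{lemma}\label{l-lin}
For every $W$ and $m\geq0$ there is an integer linear combination $f(\xi,\eta_1,\dots,\eta_m)$ of Lie commutators with the following properties. Each commutator has entries $\xi^{u},\eta_1^{u_1},\dots,\eta_m^{u_m}$ in some order, where $u,u_i$ are words in $t$.
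\begin{enumerate}
\item[(a)] Let $t\in G^r$, and let $y,y_1,\dots,y_m\in P$ represent homogeneous elements $\xi,\eta_1,\dots,\eta_m$ of $L$. If $W(t,z_S,y)=W(t,z_S,1)$ for all $S$, then $f(\xi,\eta_1,\dots,\eta_m)=0$.
\item[(b)] Suppose that, after some of the letters $t_i$ are replaced by $1$, the element $\rho$ is congruent modulo $\z^{m+1}$ to a linear combination of products $uZ^{u_1}\cdots Z^{u_m}$, where $u,u_i$ are words in $t$. Then, after the same replacement, $f$ is the corresponding linear combination of the sums
$$
\sum_{\sigma\in S_m}[\xi^u,\eta_{\sigma(1)}^{u_1},\dots,\eta_{\sigma(m)}^{u_m}].
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In the free group on $t,y,y_1,\dots,y_m$ put $z=y_1\cdots y_m$ and
$$
W_0=W(t,z,1)^{-1}W(t,z,y),\qquad W_i=W_{i-1}\cdot\big(W_{i-1}|_{y_i=1}\big)^{-1}.
$$
The word $W_m$ is a product of the words $W(t,z_S,1)^{-1}W(t,z_S,y)$ with exponents $(-1)^{m-|S|}$. It becomes trivial if $y$ or any $y_i$ is replaced by $1$.

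Let $M$ be the free group on the conjugates of $y,y_1,\dots,y_m$ by words in $t$. Then $W_m\in M$. Modulo any term $\gamma_s(M)$, it has a unique expression as an ordered product of powers of basic commutators. By uniqueness, each commutator that occurs involves a conjugate of each of $y,y_1,\dots,y_m$. Let $f$ be the Lie polynomial given by the commutators of weight $m+1$.

In (a), let $d$ be the sum of the degrees of $\xi,\eta_1,\dots,\eta_m$, and take $s>d+1$. The value of $W_m$ in $G$ is $1$. The values of $\gamma_s(M)$ and of the commutators of weight greater than $m+1$ lie in $P_{d+1}$. Hence $f$ vanishes in $L_d$.

For (b), note that the construction commutes with replacing letters $t_i$ by $1$. The derived subgroup of the normal closure of $y$ contributes no terms linear in $\xi$. Modulo this subgroup,
$$
W_m\equiv y^{\theta},\qquad \theta=\sum_S(-1)^{m-|S|}\rho(t,z_S).
$$
Expand $\theta$ as a series in the conjugates of the elements $Y_i=y_i-1$. The alternating sum retains exactly the monomials involving all the indices $1,\dots,m$. So, in degree $m$, a product $uZ^{u_1}\cdots Z^{u_m}$ contributes $\sum_\sigma uY_{\sigma(1)}^{u_1}\cdots Y_{\sigma(m)}^{u_m}$, while $\z^{m+1}$ contributes nothing. The result follows.
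\end{proof}

Let $w(x_1,\dots,x_r)$ be a word outside the second derived subgroup. By the Magnus embedding, one of its Fox derivatives has nonzero image in the group ring of the free abelian group. This image remains nonzero under a suitable specialization $x_i\mapsto z^{m_i}$. Thus, for some $j$, the word
$$
w(z^{m_1},\dots,z^{m_j}y,\dots,z^{m_r})
$$
has $\rho\neq0$, where $\rho\in\Z[z^{\pm1}]$. Write $\rho\equiv cZ^k\pmod{\z^{k+1}}$ with $c\neq0$. We say that $w$ has \emph{type} $(k,c)$. For example, the substitution $e_n(y,z)$ shows that $e_n$ has type $(n,1)$.

\begin{proposition}\label{p-word}
Let $w$ have type $(k,c)$, and let $p\geq k$ be a prime not dividing $c$. Let $N$ be a $d$-generator normal subgroup of a finite $p$-group $G$. Suppose that some fibre of $w$ has density greater than $1-2^{-k-1}$ in a coset of $N^r$. Then the nilpotency class of $N$ is bounded in terms of $d,k,p$. If $p$ is sufficiently large in terms of $k$, then the class is $k$-bounded.
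\end{proposition}

\begin{proof}
Let $L$ be the Lie algebra of the lower central filtration of $N$. It is generated by $L_1=N/\Phi(N)$. Apply Lemma~\ref{l-lin} with $m=k$ to
$$
W=w(t_1z^{m_1},\dots,t_jz^{m_j}y,\dots,t_rz^{m_r}).
$$
For given $y,y_1,\dots,y_k\in N$, the hypothesis of part (a) concerns $2^{k+1}$ translates of $t$ by elements of $N^r$. So it holds for some $t$ in our coset. Thus, for any homogeneous $\xi,\eta_i$ there is $t\in G^r$ such that $f(\xi,\eta_1,\dots,\eta_k)=0$. By part (b), deleting all operators from $f$ gives $c$ times the left side of the linearized $k$-Engel identity.

We now remove the operators. Put $A_0=L_1$ and $A_{i+1}=[A_i,G]$. Since $G$ is a $p$-group, $A_i=0$ for large $i$. Let $L(m,s)$ be the span of all commutators of weight $m$ with entries from $A_{i_1},\dots,A_{i_m}$, where $i_1+\dots+i_m\geq s$. Then $L(m,0)=L_m$, we have $[L(m,s),G]\subseteq L(m,s+1)$, and $L(m,s)=0$ for large $s$. The Lie algebra
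$$
\widetilde L=\bigoplus_{m,s}L(m,s)/L(m,s+1)
$$
is generated by $\bigoplus_iA_i/A_{i+1}$, which has dimension at most $d$. The group $G$ acts trivially on $\widetilde L$. Therefore the linearized $k$-Engel identity holds for the homogeneous elements of $\widetilde L$, and by linearity for all its elements.

By (L1) or (L2), the class $m$ of $\widetilde L$ is bounded as required. We have $L(m+1,s)=L(m+1,s+1)$ for all $s$, whence $L_{m+1}=0$. The finite $p$-group $\gamma_{m+1}(N)/\gamma_{m+2}(N)$ thus coincides with its $p$th power. So it is trivial, and $\gamma_{m+1}(N)=1$.
\end{proof}

When $G$ is not a $p$-group, the operators cannot be removed in this way. For Engel words we can instead combine the two derivatives.

Let $n\geq2$, and evaluate \eqref{e-fox} at $(x,g)=(t,z)$. In terms of ring commutators,
$$
c_i\equiv1+[Z-Z^t,\underbrace{Z,\dots,Z}_{i-1}]\pmod{\z^{i+1}}\qquad(i\geq1).
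$$
Modulo $\z^2$ we therefore have $z-c_1\equiv Z^t$ and $z-c_j\equiv Z$ for $j\geq2$. In $\partial_2$, the summand with $i=0$ is $(1-t)Z^{n-1}$ modulo $\z^n$, and the summand with $i=1$ is $(Z^t-Z)Z^{n-2}$. Hence, for certain integers $k_j$,
\begin{equation}\label{e-lead}
\begin{aligned}
\partial_1&\equiv Z^tZ^{n-1}&&\pmod{\z^{n+1}},\\
\partial_2&\equiv -tZ^{n-1}+\sum_{j=0}^{n-2}k_jZ^jZ^tZ^{n-2-j}&&\pmod{\z^{n}}.
\end{aligned}
\end{equation}
Suppose that linear operators $D,D'$ and an invertible operator $\beta$ satisfy
\begin{equation}\label{e-op}
D'D^{n-1}=0,\qquad \beta D^{n-1}=\sum_{j=0}^{n-2}k_jD^jD'D^{n-2-j}.
\end{equation}
Multiplying the second equation by $D^{n-1}$ on the right, we find that $D^{2n-2}=0$.

\begin{proposition}\label{p-twist}
Let $L$ be the Lie algebra of a filtration of a normal pro-$p$ subgroup $P$ of a finite or profinite group $G$. Let $n\geq2$, let $N$ be an open normal subgroup, and suppose that the $n$-Engel pairs have density greater than $1-2^{-n-1}$ in $bN\times aN$. If $a$ and $N$ act trivially on $L$, then the ideal $I$ spanned by the images of the subgroups $N\cap P_i$ satisfies the linearized $(2n-2)$-Engel identity.
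\end{proposition}

\begin{proof}
Apply Lemma~\ref{l-lin} to $e_n(t_1y,t_2z)$ with $m=n$, and to $e_n(t_1,t_2zy)$ with $m=n-1$. For any homogeneous elements of $I$, and for each of the two words, the hypothesis of part (a) holds for some $(t_1,t_2)\in bN\times aN$. The element $t_2$ acts trivially on $L$, and $t_1$ acts as the automorphism $\beta$ induced by $b$. So we can compute $f$ with $t_2=1$. By part (b), the ideal $I$ satisfies the full linearizations of the two leading forms in \eqref{e-lead}, with $t$ acting as $\beta$.

Let $R=\F_p[\varepsilon_1,\dots,\varepsilon_{2n-2}]/(\varepsilon_1^2,\dots,\varepsilon_{2n-2}^2)$. For $\eta_1,\dots,\eta_{2n-2}\in I$, consider the operators
$$
D=\ad\sum_i\eta_i\otimes\varepsilon_i,\qquad D'=\ad\sum_i\eta_i^\beta\otimes\varepsilon_i
$$
on $I\otimes R$. The coefficients of the monomials in the $\varepsilon_i$ in \eqref{e-op} are instances of the two identities just obtained. Thus \eqref{e-op} holds, and $D^{2n-2}=0$. The coefficient of $\varepsilon_1\cdots\varepsilon_{2n-2}$ gives the required identity.
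\end{proof}

\section{Profinite probabilistically Engel groups}\label{s-pf}

We begin with pro-$p$ groups.

\begin{proof}[Proof of Theorem~\ref{t-word}]
Let $w$ have type $(k,c)$. Choose an open normal subgroup $N$ such that the given fibre has density greater than $1-2^{-k-1}$ in a coset of $N^r$. If $p$ is large in terms of $k$ and $c$, then by Proposition~\ref{p-word} the image of $N$ in every finite quotient of $G$ has $k$-bounded class. The same bound holds for $N$.
\end{proof}

Since $e_n$ has type $(n,1)$, Theorem~\ref{t-engel}(b) is a special case of the next proposition.

\begin{proposition}\label{p-engel}
Let $w$ have type $(k,c)$, and let $p\geq k$ be a prime not dividing $c$. A pro-$p$ group $G$ with $P_w(G,h)>0$ has an open normal subgroup satisfying an Engel identity.
\end{proposition}

\begin{proof}
Choose an open normal subgroup $N$ and a coset $C=a_1N\times\dots\times a_rN$ in which $X=w^{-1}(h)$ has density greater than $1-2^{-k-1}$. We show that any $y,z\in N$ generate a nilpotent subgroup of class bounded in terms of $k,p,r$ and $|G:N|$. For this we can assume that $G$ is finite.

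Let $\Gamma$ be the free pro-$p$ group on $t_1,\dots,t_r,s_1,s_2$. For $g\in G^r$, let $\varphi_g\colon\Gamma\to G$ send $t_i$ to $g_i$, and $s_1,s_2$ to $y,z$. For $g\in C$, the subgroup $\varphi_g^{-1}(N)$ does not depend on $g$. Let $R$ be its intersection with $\Phi(\Gamma)\langle s_1,s_2\rangle$. Then $R$ is a normal subgroup of index at most $p^r|G:N|$ containing $s_1,s_2$. By the Schreier formula, its number of generators is bounded in terms of $p,r,|G:N|$.

For $u\in R^r$, the assignment $t_i\mapsto t_iu_i$, $s_j\mapsto s_j$ defines an automorphism of $\Gamma$, since it maps a basis to a basis modulo $\Phi(\Gamma)$. Hence the map
$$
g\mapsto\big(g_1\varphi_g(u_1),\dots,g_r\varphi_g(u_r)\big)
$$
is a permutation of $G^r$, and it preserves $C$. Average over $u\in R^r$ and $g\in C$. We find $g\in C$ such that $X$ has density greater than $1-2^{-k-1}$ in the coset $g\,\varphi_g(R)^r$. Proposition~\ref{p-word}, applied to the normal subgroup $\varphi_g(R)$ of $\varphi_g(\Gamma)$, bounds the class of $\varphi_g(R)$. This subgroup contains $y$ and $z$.
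\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-engel}{\rm(a)}]
We can assume that $n\geq2$. By a theorem of Larsen and Shalev \cite[Theorem~1.5]{LS18}, if a profinite group has a probabilistic identity, then the non-abelian composition factors of its finite quotients have bounded order. Let $s$ be such a bound for $G$, and take $\delta\leq2^{-n-1}$ as in Lemma~\ref{l-nil}. Choose an open normal subgroup $N$ such that the $n$-Engel pairs have density greater than $1-\delta$ in some coset $bN\times aN$. By Lemma~\ref{l-nil}, $N$ is pronilpotent.

Let $p$ be a prime not dividing $|G:N|$, and let $P$ be the Sylow $p$-subgroup of $N$. It suffices to prove that $P$ has $n$-bounded class when $p$ is large in terms of $n$. For this we can assume that $G$ is finite.

The group $N$ acts trivially on $P/\Phi(P)$. By Lemma~\ref{l-uni}, the element $a$ induces a $p$-element on this section. Since $p\nmid|G:N|$, it acts trivially as well. Thus $a$ and $N$ act trivially on the Lie algebra $L$ of the lower central filtration of $P$. By Proposition~\ref{p-twist} and (L2), the algebra $L$ has $n$-bounded class. As at the end of the proof of Proposition~\ref{p-word}, so does $P$.
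\end{proof}

It is convenient to state separately the consequence of Theorem~\ref{t-ae}(c) that we use:
\begin{equation}\label{e-hyp}
\parbox{0.8\textwidth}{for every non-empty open set $O\subseteq G$ there is $n\geq2$ such that the $n$-Engel pairs in $G\times O$ form a set of positive measure.}
\end{equation}
This follows from (c) by Fubini's theorem and countable additivity. It is inherited by quotients. We write $Z_d(G)$ for the $d$th term of the upper central series.

\begin{proposition}\label{p-hyper}
Let $G$ be a finitely generated profinite group satisfying \eqref{e-hyp} and having an open normal pro-$p$ subgroup $P$. Then $Z_d(G)$ is open for some $d$.
\end{proposition}

\begin{proof}
Let $P_i$ be the terms of the Zassenhaus filtration of $P$, and let $L$ be its Lie algebra. Since $P$ is finitely generated, the $P_i$ form a base of open neighbourhoods of $1$.

Apply \eqref{e-hyp} with $O=P$, and then Proposition~\ref{p-twist} with $N\leq P$. We find that $\bigoplus_{i\geq i_0}L_i$ satisfies a linearized Engel identity for some $i_0$. Substituting commutators of weight $i_0$ in disjoint sets of variables, we obtain a nontrivial identity of $L$.

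Next we show that every $\eta\in L_j$ is ad-nilpotent. Let $O$ be the coset of $P_{j+1}$ corresponding to $\eta$. Choose $n$, an open normal subgroup $N\leq P_{j+1}$, and $a\in O$, $b\in G$ such that the $n$-Engel pairs have density greater than $2/3$ in $bN\times aN$. Let $i>nj$ be so large that $P_i\leq N$. For any $y\in P_i$ there is $(x,g)\in bN\times aN$ such that $(x,g)$, $(xy,g)$ and $(x,gy)$ are all $n$-Engel pairs. Thus the image of $y$ in the abelian section $P_i/P_{2i}$ is annihilated by $\partial_1(x,g)$ and $\partial_2(x,g)$.

The element $x$ induces on $L$ the same automorphism $\beta$ as $b$. The operators $g-1$ and $g^x-1$ raise the filtration by $j$, and they induce $D=\ad\eta$ and $D'=\ad\eta^\beta$. We take the components of degrees $i+nj$ and $i+(n-1)j$, both less than $2i$, and use \eqref{e-lead}. This gives the equations \eqref{e-op} on $L_i$ for all large $i$. Hence $D^{2n-2}$ annihilates all $L_i$ with $i$ large. Since $D$ raises degrees, it is nilpotent on $L$.

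By (L3), the subalgebra generated by $L_1$ is nilpotent. By Lazard's criterion \cite[A.3.14]{La}, this implies that $P$ is $p$-adic analytic. Hence so is $G$; let $\mathfrak g$ be its Lie algebra over $\mathbb Q_p$.

Let $O$ be any non-empty open subset of $G$, and choose $n$ as in \eqref{e-hyp}. The zeros of a nonzero convergent power series on a $p$-adic ball form a null set. Therefore the analytic map $e_n$ is trivial on a non-empty open subset of $G\times O$. At a point $(x,g)$ of this subset its differential vanishes. In other words, $\partial_1(x,g)$ and $\partial_2(x,g)$ act as zero on $\mathfrak g$ in the adjoint representation. By Lemma~\ref{l-aff}, $\Ad g$ is unipotent. This holds for a dense set of elements $g$, and therefore for all $g\in G$.

By Kolchin's theorem, there is a chain of $G$-invariant subspaces
$$
\mathfrak g=\mathfrak g_0>\mathfrak g_1>\dots>\mathfrak g_d=0
$$
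on whose factors $G$ acts trivially. These subspaces are ideals. Let $U$ be an open normal uniform subgroup of $G$, and put $U_i=\exp(\log U\cap\mathfrak g_i)$. Then $U_i$ is normal in $G$, and $U/U_i$ is uniform with Lie lattice $\log U/(\log U\cap\mathfrak g_i)$; see \cite[Proposition~4.31]{DDMS}. It follows that $[U_i,G]\leq U_{i+1}$. Thus $U\leq Z_d(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-ae}]
Suppose that $T$ is a finite normal subgroup such that $G/T$ is nilpotent of class $n$. If $N$ is an open normal subgroup with $N\cap T=1$, then $e_n(x,g)\in N\cap T=1$ for all $x\in N$ and $g\in G$. So (a) implies (b), and (b) obviously implies (c).

Assume (c), so that \eqref{e-hyp} holds. By Theorem~\ref{t-engel}(a), $G$ has an open normal pronilpotent subgroup $F$ such that, for some $c$, all but finitely many of its Sylow subgroups $F_p$ have class at most $c$.

Fix a coset $aF$. By \eqref{e-hyp}, there are $n$ and an open normal subgroup $N\leq F$ such that the $n$-Engel pairs have density greater than $1/2$ in some coset $bN\times a'N$ with $a'\in aF$. If $p\nmid|G:N|$, then $F_p\leq N$, and by Lemma~\ref{l-uni} the element $a$ induces a $p$-element on the finite group $F_p/\Phi(F_p)$. Since $F$ acts trivially and $p\nmid|G:F|$, this $p$-element is trivial.

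There are only finitely many cosets $aF$. Hence, for all but finitely many $p$, the $p'$-group $G/F$ acts trivially on $F_p/\Phi(F_p)$. By coprime action it then acts trivially on all lower central factors of $F_p$. Thus $F_p\leq Z_c(G)$ for all but finitely many $p$.

For each remaining prime $p$, apply Proposition~\ref{p-hyper} to the quotient of $G$ by the Hall $p'$-subgroup of $F$. This quotient contains $F_p$ as an open subgroup, and the quotient map is injective on $F_p$. So an open subgroup of $F_p$ lies in a term of the upper central series of $G$.

Altogether, $Z_d(G)$ has finite index for some $d$. By Baer's theorem on central series \cite[14.5.1]{Ro}, the subgroup $\gamma_{d+1}(G)$ is finite. This proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-ae}]
By Theorem~\ref{t-ae}, some term of the lower central series of $G$ is finite. In a finite quotient of $G$ every pair is Engel, since its inverse image has positive measure. By Zorn's theorem \cite[12.3.4]{Ro}, all these quotients are nilpotent. Hence the lower central series of $G$ has trivial intersection. Having a finite term, it reaches $1$.
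\end{proof}

\end{document}
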